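\documentclass[prb,aps,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\Ls}{\mathcal{L}^*}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Absence of a $\PT$-symmetric phase in the interacting Bose-Hubbard model with localized gain and loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of the bipartite Bose-Hubbard model with gain on one sublattice and loss on the other, working with the full Lindblad equation. Mean-field theory predicts a $\PT$-symmetric phase at weak interaction $U$ and weak dissipation $\Gamma$. We prove that no such phase exists for $U\neq0$. For every $\Gamma>0$ and every initial state of bounded density, the occupation of each gain site grows as $e^{2\Gamma t}$ with a strictly positive amplitude, while the loss sites obey a strictly smaller growth exponent. The population imbalance therefore tends to one exponentially fast, on the chain at any rate below $4\Gamma/3$. The bounds hold in every dimension and are uniform in the system size. If gain and loss are instead modulated periodically with zero mean, interactions have the opposite effect: they exclude exponential growth at every amplitude and frequency.
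\end{abstract}

\maketitle

\section{Introduction}

Symmetries organize the dynamics of open systems as well as closed ones. A prominent example is the combination $\PT$ of parity and time reversal. A non-Hermitian Hamiltonian with balanced gain and loss can have a real spectrum, which becomes complex once the gain exceeds a threshold~\cite{Bender,Konotop}. In a quantum system, gain and loss are supplied by reservoirs, and the symmetry becomes a property of the Lindblad equation~\cite{Huber,Nakanishi}. The two phases can then be distinguished by comparing the populations of the amplified and damped modes.

Moca, Sticlet, D\'ora, and Zar\'and~\cite{Moca} studied this question for the Bose-Hubbard chain with hopping $J$, interaction $U$, and alternating gain and loss of strength $\Gamma$. Their order parameter $\Delta$ is the relative imbalance between the sublattices. Within mean-field theory they obtained
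\begin{equation}
\Delta_{\rm MF}=\sqrt{1-\frac{4J^2}{\Gamma^2+U^2/4}}
\label{eq:MF}
\end{equation}
for $\Gamma^2+U^2/4>4J^2$, and a symmetric phase with $\Delta_{\rm MF}=0$ otherwise. They also argued that a periodic modulation of $\Gamma$ moves the transition to larger couplings.

Related work suggests that the symmetric phase is fragile. For finite classical chains below the linear threshold, Kevrekidis, Pelinovsky, and Tyugin~\cite{KPT} found that small initial data stay bounded, whereas suitable large data grow as $e^{2\Gamma t}$; see also Ref.~\cite{Barashenkov}. The quantum two-site problem has been studied numerically and with truncated moment hierarchies~\cite{Dast}. Closest to our conclusion, Tuquero, Seibold, and Zilberberg~\cite{Tuquero} simulated a Duffing dimer in the truncated Wigner approximation. They found that noise drives bounded orbits onto runaway trajectories, which makes the unbroken phase transient. These studies concern classical equations or approximate treatments of two modes. To our knowledge, the long-time behavior of the interacting quantum lattice has not been established.

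Here we settle it without a closure or a semiclassical approximation. For every $U\ne0$ and $\Gamma>0$ the order parameter tends to $\Delta=1$, and the density grows with exponent exactly $2\Gamma$. This holds at any hopping strength, in any dimension, and uniformly in the volume. We also show that a modulation with zero mean never produces exponential growth when $U\neq0$.

We use two established tools. One is the removal of rapidly oscillating terms by a correction to the observable, as in work on anharmonic chains~\cite{Hairer,Cuneo} and on the closed Bose-Hubbard model at high density~\cite{Bols}. The other is a particle number with exponentially decaying spatial weights, as in Refs.~\cite{Rico,Lemm}. Two further ingredients make the problem tractable: an average over resonant clusters, which bounds the growth of a loss site in an arbitrary environment, and a selection of quantum-jump records, which shows that runaway starts with a probability bounded below independently of the volume.

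Section~\ref{sec:model} defines the model and collects elementary bounds. Section~\ref{sec:free} treats $U=0$ for comparison. Section~\ref{sec:int} states and proves the results for the interacting model, first static and then driven, and Sec.~\ref{sec:concl} concludes.

\section{Bose-Hubbard model with alternating gain and loss}\label{sec:model}

Consider a finite connected bipartite lattice with sublattices $A$ and $B$. Each site has at most $z$ neighbors, where $z\ge2$, and each ball of radius $r$ contains at most $D(1+r)^d$ sites. This covers the dimer, open and periodic chains ($z=2$), and hypercubic lattices ($z=2d$). The Hamiltonian is $H=H_J+H_U$, with
\begin{equation}
H_J=\sum_{\av{xy}}J_{xy}\,(b_x^\dagger b_y+b_y^\dagger b_x),\qquad
H_U=\frac U2\sum_x n_x(n_x-1).
\end{equation}
The hoppings are real, with $|J_{xy}|\le J$. The state obeys
\begin{equation}
\dot\rho=-i[H,\rho]+\Gamma\sum_x\big(2L_x\rho L_x^\dagger-\{L_x^\dagger L_x,\rho\}\big),
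\label{eq:lindblad}
\end{equation}
with gain $L_x=b_x^\dagger$ on $A$ and loss $L_x=b_x$ on $B$. The uniform chain is the model of Ref.~\cite{Moca}. If $n_A$ and $n_B$ are the mean occupations per site of the two sublattices, the order parameter is
\begin{equation}
\Delta(t)=\frac{|n_A-n_B|}{n_A+n_B}.
\end{equation}
The only assumption on the initial state is that $\av{n_x(0)}\le\nu$ for all $x$. It may be mixed, correlated, or the vacuum.

Throughout, $m_x=n_x+1$, and $s_x=+1$ on $A$ and $-1$ on $B$. Positive constants $c,C$ may change from line to line. They depend on $J,U,\Gamma,\nu,z,D,d$ and on stated auxiliary parameters, but not on the lattice, the site, the time, or the particular initial state.

We work in the Heisenberg picture, with evolution $\cE_t$ and generator
\begin{equation}
\Ls O=i[H,O]+\mathcal DO,\qquad
\mathcal DO=\Gamma\sum_x\big(L_x^\dagger[O,L_x]+[L_x^\dagger,O]L_x\big).
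\label{eq:gen}
\end{equation}
For a function $F(m)$ of the occupations, with $e_x$ the unit vector at $x$,
\begin{equation}
\mathcal DF=2\Gamma\sum_{x\in A}m_x[F(m+e_x)-F(m)]+2\Gamma\sum_{x\in B}n_x[F(m-e_x)-F(m)].
\label{eq:DF}
\end{equation}

All our observables commute with the total particle number $N$. They are thus direct sums of finite matrices, and operator inequalities are meant block by block. The evolution is defined by its expansion in quantum jumps~\cite{Davies}. The total gain rate is at most $2\Gamma(N+|A|)$, so $N$ is dominated by a linear birth process. Probability is therefore conserved, and all moments of $N$ stay finite for a state that starts in one block. In particular, $\partial_t\cE_tO=\cE_t\Ls O$ whenever $O$ grows at most polynomially in $N$. Bounds for a general state follow by summing over blocks.

We need two standard facts. A Hermitian matrix in the Fock basis is bounded by its absolute column sums,
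\begin{equation}
\pm O\le\sum_m\Big(\sum_{m'}|O_{m'm}|\Big)|m\rangle\langle m| .
\label{eq:gersh}
\end{equation}
Also, for $O\ge0$ and $0<p\le1$, the operator Jensen inequality for unital positive maps~\cite{Choi} and the operator monotonicity of $O^p$~\cite{Bhatia} give
\begin{equation}
\cE_tO\le O'\quad\Longrightarrow\quad\cE_t(O^p)\le (O')^p .
\label{eq:jensen}
\end{equation}
For unbounded $O$ this follows by truncation and monotone convergence.

For a center $o$ and $0<\kappa\le1$, define
\begin{equation}
\theta_x=e^{-\kappa\dist(o,x)},\qquad \Theta=\sum_x\theta_x,\qquad \cN=\sum_x\theta_xm_x .
\end{equation}
Then $1\le m_o\le\cN$, and $\Theta$ is bounded independently of the lattice. On every bond,
\begin{equation}
|\theta_x-\theta_y|\le2\kappa\min(\theta_x,\theta_y).
\label{eq:theta}
\end{equation}

\begin{lemma}\label{lem:weights}
One has $\cE_t\cN\le e^{2(\Gamma+zJ\kappa)t}\cN$ and $\cE_t\sqrt\cN\le e^{(\Gamma+zJ\kappa)t}\sqrt\cN$. If $P$ is a real polynomial of degree $q$ in $m_o$ and $\cN$, then $\pm\Ls P\le C_P\,\cN^q$. In particular, $\cE_t\cN^q\le e^{C_qt}\cN^q$.
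\end{lemma}

\begin{proof}
Equation~\eqref{eq:DF} gives $\mathcal D\cN\le2\Gamma\cN$. Since $\pm i(b_x^\dagger b_y-b_y^\dagger b_x)\le n_x+n_y$, Eq.~\eqref{eq:theta} gives $i[H,\cN]\le2zJ\kappa\cN$. Integration and Eq.~\eqref{eq:jensen} prove the first two bounds. A jump at $x$, or a hop along $\av{xy}$, changes $P$ by $O(\theta_x\cN^{q-1})$. Its rate is $O(m_x)$, or its amplitude is $O(m_x+m_y)$. As $[H_U,P]=0$, summing and using Eq.~\eqref{eq:gersh} proves the rest.
\end{proof}

\section{Noninteracting limit, $U=0$}\label{sec:free}

Let $|A|=|B|=L$, and let $\omega_j$ be the singular values of the matrix $(J_{xy})_{x\in A,y\in B}$. The dissipator is invariant under orthogonal changes of modes within each sublattice. At $U=0$ the model therefore splits into independent dimers with couplings $\omega_j$. Each dimer has the solution found in Ref.~\cite{Moca}. Starting from the vacuum, and with $\gamma_j=(\Gamma^2-\omega_j^2)^{1/2}$,
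\begin{equation}
n_A=\frac{2\Gamma}L\sum_j\int_0^t\Big|\cosh\gamma_jt'+\frac\Gamma{\gamma_j}\sinh\gamma_jt'\Big|^2dt',\qquad
n_B=\frac{2\Gamma}L\sum_j\int_0^t\Big|\frac{\omega_j}{\gamma_j}\sinh\gamma_jt'\Big|^2dt'.
\label{eq:free}
\end{equation}
For $\Gamma<\omega_{\min}$ both populations grow linearly and $\Delta\to0$. For $\Gamma>\omega_{\min}$ the weakest dimer dominates and $\Delta\to(1-\omega_{\min}^2/\Gamma^2)^{1/2}$.

For a periodic chain with alternating hoppings $J_1,J_2>0$ one has $\omega_q=|J_1+J_2e^{iq}|$. The threshold $2J$ of Ref.~\cite{Moca} belongs to the mode $q=0$ of the uniform chain, and it is exact for a single unit cell. Spontaneous emission populates every momentum, however, so the threshold of the infinite chain is $|J_1-J_2|$. Its vanishing for $J_1=J_2$ is the known instability of the linear chain~\cite{PKF}. In that case Laplace's method near $q=\pi$ turns Eq.~\eqref{eq:free} into
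\begin{equation}
n_A\simeq\sqrt{\frac{\Gamma}{4\pi J^2t}}\;e^{2\Gamma t},\qquad 1-\Delta\simeq\frac1{4\Gamma t}.
\label{eq:freechain}
\end{equation}
Thus the free dimer and the free dimerized chain have a true symmetric phase. In the infinite uniform chain the two sublattices grow with the same exponent. Interactions change both conclusions.

\section{The role of interactions, $U\neq0$}\label{sec:int}

\subsection{Long-time behavior}

Define two rates, both strictly smaller than $2\Gamma$:
\begin{equation}
\lambda=2\Gamma\,\frac{z-1}{z+1},\qquad \lambda'=\max(\lambda,\Gamma).
\end{equation}

\begin{theorem}\label{thm:main}
Let $U\ne0$, $\Gamma>0$, and $\epsilon>0$. There are constants $c,C>0$, depending only on $J,U,\Gamma,\nu,z,D,d,\epsilon$, and amplitudes $W_x$ with $c\le W_x\le C$, such that for all $t>0$
\begin{align}
\av{n_y(t)}&\le Ce^{(\lambda+\epsilon)t},&& y\in B,\label{eq:thmB}\\
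\big|\av{n_x(t)}-W_xe^{2\Gamma t}\big|&\le Ce^{(\lambda'+\epsilon)t},&& x\in A,\label{eq:thmA}\\
1-\Delta(t)&\le Ce^{-[4\Gamma/(z+1)-\epsilon]t}.&&\label{eq:thmD}
\end{align}
\end{theorem}

The constants do not depend on the volume, so the bounds also hold for every thermodynamic limit point. In particular, $\Delta\to1$ whichever of the limits $t\to\infty$ and $L\to\infty$ is taken first. For the chain, $\lambda=2\Gamma/3$.

Equation~\eqref{eq:MF} was derived from a Gross-Pitaevskii equation whose nonlinearity is divided by the growing norm~\cite{Moca,Graefe}. This keeps the interaction energy per particle bounded. In Eq.~\eqref{eq:lindblad} the coupling $U$ is fixed and that energy grows with the density. Theorem~\ref{thm:main} shows that the normalized equation does not describe the long-time limit of the Lindblad model.

The idea of the proof is as follows. At large occupation, neighboring sites exchange particles efficiently only if their occupations nearly coincide. A cluster of such resonant sites grows at the average of its gain and loss rates. For a connected cluster that contains a loss site, this average is at most $\lambda$. A gain site that gets far enough ahead of its neighbors can therefore keep growing at the rate $2\Gamma$, and quantum jumps give it such a lead with positive probability. The next four subsections prove these statements as operator inequalities.

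\subsection{Removal of nonresonant hopping}

Fix a smooth even function $\chi$ with values in $[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. For $0<\xi\le1$, set
\begin{equation}
u_x=\ln m_x,\qquad\chi_{xy}=\chi\big[(u_x-u_y)/\xi\big],\qquad\partial_x=\partial/\partial m_x .
\end{equation}
We write $m_x\asymp m_y$ when their ratio lies between two positive constants.

\begin{lemma}\label{lem:dress}
Let $U\ne0$. Let $F$ be a smooth real function of the variables $m_x\ge1$, with $x$ in a set $Z$, such that for all $x,w$
\begin{equation}
|\partial_xF|\le M\sqrt{m_x},\qquad|\partial_x\partial_wF|\le M/\sqrt{m_w}.
\label{eq:adm}
\end{equation}
Put $\cR=\sum_{\dist(w,Z)\le2}\sqrt{m_w}$. There is a Hermitian, number-conserving operator $G$ with $\pm G\le C\cR$ and
\begin{equation}
\pm\Big[\Ls(F+G)-2\Gamma\sum_xs_xm_x\partial_xF\Big]\le
2J\sum_{\av{xy}}\chi_{xy}\sqrt{m_xm_y}\,|\partial_xF-\partial_yF|+C\cR .
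\label{eq:dress}
\end{equation}
Here $C$ also depends on $M$, $|Z|$, and $\xi$.
\end{lemma}

\begin{proof}
For neighbors $x,y$, let $\mu=m_x+m_y$ and
\begin{equation}
f_{xy}=F(m+e_x)-F(m+e_y),\qquad
g_{xy}=\frac{1-\chi_{xy}}{U(m_x-m_y)}\,f_{xy},
\end{equation}
with $g_{xy}=0$ when $m_x=m_y$. Summing over ordered pairs of neighbors, define
\begin{equation}
G=\sum_{(x,y)}J_{xy}\,b_x^\dagger\,g_{xy}\,b_y .
\label{eq:G}
\end{equation}
Only bonds touching $Z$ contribute, and $G$ is Hermitian because $g_{xy}=g_{yx}$.

Write $\nabla_wg=g(m+e_w)-g(m)$. Equation~\eqref{eq:adm} gives $|f_{xy}|\le C\sqrt\mu$ and $|\nabla_wf_{xy}|\le C/\sqrt{m_w}$. On the support of $1-\chi_{xy}$ one has $|m_x-m_y|\ge c\mu$. Derivatives of $\chi_{xy}$ vanish unless $m_x\asymp m_y$. The fraction in $g_{xy}$ is therefore $O(\mu^{-1})$, and its derivatives with respect to $m_x$ and $m_y$ are $O(\mu^{-2})$. Hence
\begin{equation}
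|g_{xy}|\le\frac C{\sqrt\mu},\qquad|\nabla_wg_{xy}|\le\frac C{\mu\sqrt{m_w}} .
\label{eq:gbounds}
\end{equation}
The first bound and Eq.~\eqref{eq:gersh} give $\pm G\le C\cR$.

We now estimate the terms of
\[
\Ls(F+G)=\mathcal DF+i\big([H_J,F]+[H_U,G]\big)+i[H_J,G]+\mathcal DG .
\]
Taylor expansion of Eq.~\eqref{eq:DF} gives $\mathcal DF=2\Gamma\sum_xs_xm_x\partial_xF+O(\cR)$.

Next, $[b_x^\dagger b_y,F]=-b_x^\dagger f_{xy}b_y$ and $[H_U,b_x^\dagger gb_y]=b_x^\dagger U(m_x-m_y)g\,b_y$. The nonresonant terms cancel, leaving
\begin{equation}
[H_J,F]+[H_U,G]=-\sum_{(x,y)}J_{xy}\,b_x^\dagger\chi_{xy}f_{xy}b_y .
\end{equation}
In column $m$, the pair $(x,y)$ contributes only if $m_y\ge2$ and $m_x\asymp m_y$. Its entry has modulus at most $J\sqrt{m_xm_y}\,|(\chi_{xy}f_{xy})(m-e_y)|$. In this region
\[
\chi_{xy}(m-e_y)=\chi_{xy}(m)+O(m_x^{-1}),\qquad
f_{xy}(m-e_y)=\partial_xF(m)-\partial_yF(m)+O(m_x^{-1/2}).
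\]
Equation~\eqref{eq:gersh} thus bounds this part by the right side of Eq.~\eqref{eq:dress}.

Finally,
\begin{equation}
[b_w,b_x^\dagger g_{xy}b_y]=\delta_{wx}\,g_{xy}b_y+b_x^\dagger(\nabla_wg_{xy})b_wb_y .
\end{equation}
By Eq.~\eqref{eq:gbounds}, both terms have uniformly bounded matrix elements. So $[b_w,G]$ and $[b_w^\dagger,G]=-[b_w,G]^\dagger$ have boundedly many entries per column, all of bounded size, and they vanish unless $\dist(w,Z)\le1$. Each term of $\mathcal DG$ in Eq.~\eqref{eq:gen}, and of
\[
[H_J,G]=\sum_{(w,w')}J_{ww'}\big(b_w^\dagger[b_{w'},G]+[b_w^\dagger,G]b_{w'}\big),
\]
is one such commutator times one ladder operator within distance $2$ of $Z$. Hence $\pm(i[H_J,G]+\mathcal DG)\le C\cR$ by Eq.~\eqref{eq:gersh}.
\end{proof}

\subsection{Averaging over resonant clusters}

The remaining term in Eq.~\eqref{eq:dress} is small if $F$ depends almost equally on the two ends of each resonant bond. We construct such a function that still stays comparable to a power of a single occupation.

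\begin{lemma}\label{lem:cluster}
Let $0<\xi\le1$ and $\eta\ge2$. For each site $y$ there is a smooth function $\Phi$ of the real variables $u_x$ in a ball $Z$ around $y$, with the following properties. The radius of $Z$ and the constant $C$ depend only on $\xi,\eta,z,D,d$, and we write $p_x=\partial\Phi/\partial u_x$.
\begin{itemize}
\item[(i)] $|\Phi-u_y|\le C$, the first and second derivatives of $\Phi$ are bounded by $C$, and $p_x=0$ wherever $|u_x-u_y|>C$.
\item[(ii)] $\sum_x|p_x|\le2$, and the sum of $|p_x-p_w|$ over all bonds with $|u_x-u_w|\le\eta$ is at most $\xi$.
\item[(iii)] If $y\in B$, then $\sum_xs_xp_x\le(z-1)/(z+1)+\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ have radius $R$, and take $0<\kappa_1\le1$ and an integer $\ell$, all to be fixed below. For $S\subset Z$ containing $y$, let $\pi^S$ be the probability distribution on $S$ with $\pi^S_x\propto e^{-\kappa_1\dist(x,y)}$. Put $\bar u_S=\sum_x\pi_x^Su_x$.

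For $j=1,\dots,\ell$, let $\eta_j=2^j\eta$. Declare each bond $\av{xw}$ of $Z$ open, independently, with probability $\chi[(u_x-u_w)/\eta_j]$. Let $S$ be the open cluster of $y$, and let $\mathbb E_j$ be the expectation in this auxiliary percolation. Define
\begin{equation}
\Phi=\frac1\ell\sum_{j=1}^\ell\mathbb E_j\,\bar u_S .
\end{equation}

An open bond has $|u_x-u_w|\le2\eta_j$, so every $x\in S$ has $|u_x-u_y|\le2\eta_j|Z|$. Now $\Phi-u_y$ is a finite sum of terms $\ell^{-1}\mathbb P_j(S)(\bar u_S-u_y)$. The probability $\mathbb P_j(S)$ has bounded derivatives, and the linear factor is bounded on its support. In the region $|u_x-u_y|>2\eta_\ell|Z|$, the site $x$ cannot be reached from $y$, so $\Phi$ does not depend on $u_x$ there. This proves (i).

Differentiation gives
\begin{equation}
p_x=\frac1\ell\sum_j\mathbb E_j\pi_x^S+r_x,
\end{equation}
where $r_x$ comes from the bond probabilities. The probability of a bond has a nonzero derivative only if $\eta_j<|u_x-u_w|<2\eta_j$, which happens for at most one $j$. This derivative is at most $\|\chi'\|_\infty/\eta_j$. It multiplies the difference between the means of $\bar u_S$ with the bond open and closed, which is at most $4\eta_j|Z|$. Therefore
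\begin{equation}
\sum_x|r_x|\le4\|\chi'\|_\infty\,z|Z|^2/\ell .
\label{eq:r}
\end{equation}

A bond of $Z$ with $|u_x-u_w|\le\eta$ is always open, so both or neither of its ends lie in $S$. By Eq.~\eqref{eq:theta}, such bonds contribute at most $z\kappa_1$ to $\sum|\pi_x^S-\pi_w^S|$. Bonds leaving $Z$ contribute at most $z|Z|e^{-\kappa_1R}$. The sum in (ii) is thus at most
\[
z\kappa_1+z|Z|e^{-\kappa_1R}+z\sum_x|r_x| .
\]

If $y\in B$, every gain site of $S$ has a loss neighbor in $S$, because $S$ is connected and contains $y$. Each loss site has at most $z$ neighbors. Hence $\pi^S(A)\le ze^{\kappa_1}\pi^S(B)$, and
\begin{equation}
\sum_xs_x\pi_x^S\le\frac{ze^{\kappa_1}-1}{ze^{\kappa_1}+1}\le\frac{z-1}{z+1}+\kappa_1 .
\end{equation}
Choose first $\kappa_1$ small, then $R$ large using $|Z|\le D(1+R)^d$, and finally $\ell$ large. This gives (ii) and (iii).
\end{proof}

We use this function through
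\begin{equation}
F=e^{3\Phi/2}\asymp m_y^{3/2},\qquad m_x\partial_xF=\tfrac32p_xF .
\end{equation}
By (i), $\partial_xF$ vanishes unless $m_x\asymp m_y$, and $|\partial_x\partial_wF|\le CF/(m_xm_w)$ vanishes unless $m_x\asymp m_w\asymp m_y$. So $F$ satisfies Eq.~\eqref{eq:adm}. Where $\chi_{xw}\ne0$ we have $|u_x-u_w|\le2\xi\le\eta$, and
\[
\sqrt{m_xm_w}\,|\partial_xF-\partial_wF|
=\tfrac32F\big|p_xe^{(u_w-u_x)/2}-p_we^{(u_x-u_w)/2}\big|
\le\tfrac32F\big[|p_x-p_w|+2\xi(|p_x|+|p_w|)\big].
\]
Property (ii) then gives
\begin{equation}
\sum_{\av{xw}}\chi_{xw}\sqrt{m_xm_w}\,|\partial_xF-\partial_wF|\le\tfrac32(1+4z)\,\xi F .
\label{eq:res}
\end{equation}

\subsection{Growth on the two sublattices}\label{sec:growth}

We may assume $\epsilon<2\Gamma-\lambda'$. Fix $\kappa=\kappa_0\le1$ with $zJ\kappa_0\le\epsilon$.

Let $y\in B$, and center $\cN$ at $y$ or at one of its neighbors. Take $F=e^{3\Phi/2}$ with $\eta=2$, and let $\tilde F=F+G$. Then $\cR\le C\sqrt\cN$. For small enough $\xi$, Lemma~\ref{lem:dress}, property (iii), and Eq.~\eqref{eq:res} yield
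\begin{equation}
\Ls\tilde F\le\beta\tilde F+C\sqrt\cN,\qquad\beta=\tfrac32(\lambda+\epsilon).
\end{equation}
Since $z\ge2$, we have $\beta\ge\Gamma+3\epsilon/2$. This exceeds the exponent $\Gamma+\epsilon$ that Lemma~\ref{lem:weights} gives for $\sqrt\cN$. Integrating,
\[
\cE_t\tilde F\le e^{\beta t}\tilde F+C\int_0^te^{\beta(t-t')}\cE_{t'}\sqrt\cN\,dt'
\le e^{\beta t}\big(\tilde F+C\sqrt\cN\big).
\]
Thus $\cE_tm_y^{3/2}\le Ce^{\beta t}(m_y^{3/2}+\sqrt\cN)$. Equation~\eqref{eq:jensen} with $p=2/3$ gives
\begin{equation}
\cE_tm_y\le Ce^{(\lambda+\epsilon)t}\big(m_y+\sqrt\cN\big).
\label{eq:loss}
\end{equation}
As $\av{\cN(0)}\le(\nu+1)\Theta$, this proves Eq.~\eqref{eq:thmB}.

Now let $x\in A$, center $\cN$ at $x$, and put
\[
\mathcal V=\sum_{y\sim x}m_y+\sqrt\cN,
\]
where the sum runs over the neighbors of $x$. By Eq.~\eqref{eq:loss} and Lemma~\ref{lem:weights}, $\cE_t\mathcal V\le Ce^{(\lambda'+\epsilon)t}\mathcal V$. Apply Lemma~\ref{lem:dress} to $F=m_x$ with $\xi=1$. On a resonant bond $m_x\le e^2m_y$, so $\tilde m=m_x+G$ obeys
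\[
\pm(\tilde m-m_x)\le C\mathcal V,\qquad\pm(\Ls\tilde m-2\Gamma\tilde m)\le C\mathcal V .
\]
It follows that $\pm\partial_t(e^{-2\Gamma t}\cE_t\tilde m)\le Ce^{-(2\Gamma-\lambda'-\epsilon)t}\mathcal V$, which is integrable in time. The limit $\hat W=\lim_{t\to\infty}e^{-2\Gamma t}\cE_tm_x$ therefore exists, and
\begin{equation}
\hat W\ge0,\qquad
\pm\big(\cE_tm_x-e^{2\Gamma t}\hat W\big)\le Ce^{(\lambda'+\epsilon)t}\mathcal V .
\label{eq:W}
\end{equation}
Applying $\cE_{t'}$ to this bound and letting $t\to\infty$ shows that
\begin{equation}
\cE_{t'}\hat W=e^{2\Gamma t'}\hat W .
\label{eq:eigen}
\end{equation}
With $W_x=\Tr[\rho(0)\hat W]$, Eq.~\eqref{eq:W} proves Eq.~\eqref{eq:thmA} and, at $t=0$, the bound $W_x\le C$.

At $t=0$, Eq.~\eqref{eq:W} also gives $\hat W\ge m_x-C\mathcal V$. Using $2C\sqrt\cN\le\cN+C^2$, we obtain a constant $K\ge1$ such that
\begin{equation}
2\hat W\ge X\equiv m_x-K(1+\cN-m_x).
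\label{eq:X}
\end{equation}
Decreasing $\kappa$ only increases $\cN-m_x$. So Eq.~\eqref{eq:X} holds with the same $K$ for every $\kappa\le\kappa_0$.

\subsection{Positivity of the amplitude}

It remains to prove $W_x\ge c$. The mean of $X$ may well be negative. But $\hat W\ge0$, so we may discard any part of the jump expansion. We first keep records with few jumps near $x$, which suppresses large occupations. We then keep records with a rapid burst of gain events at $x$.

Set $a=4K+1$, and choose $\kappa\le\kappa_0$ with $a\kappa\le1$ and $3zJa\kappa\le\Gamma/2$. From now on $\theta_w$, $\Theta$, $\cN$, and $X$ refer to this $\kappa$.

\emph{Suppressing large occupations.} Weight each record with $k_w$ jumps at site $w$ by $\exp(-2a\sum_w\theta_wk_w)$. This defines an unnormalized state with $0\le\rho'(t)\le\rho(t)$. Its Heisenberg generator $\mathcal L'$ is obtained from $\Ls$ by multiplying each term $2\Gamma L_w^\dagger OL_w$ by $e^{-2a\theta_w}$. The mean of $k_w$ is at most $2\Gamma\int_0^t\av{m_w}dt'$. At the time $t_1=2a/\Gamma$, Jensen's inequality and Lemma~\ref{lem:weights} therefore give
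\begin{equation}
\Tr\rho'(t_1)\ge\exp\Big[-4a\Gamma\int_0^{t_1}\av{\cN(t')}\,dt'\Big]\ge c_1>0,
\label{eq:trace}
\end{equation}
with $c_1$ independent of the volume.

Let $\mathcal M=\sum_w\theta_wn_w=\cN-\Theta$ and $Y=e^{\alpha\mathcal M}$, where $0\le\alpha\le a$. The dissipative contribution of site $w$ to $\mathcal L'Y$ is
\[
2\Gamma m_w\big(e^{(\alpha-2a)\theta_w}-1\big)Y\quad(w\in A),\qquad
2\Gamma n_w\big(e^{-(\alpha+2a)\theta_w}-1\big)Y\quad(w\in B).
\]
Both are at most $-\Gamma\theta_wn_wY$, since $1-e^{-a\theta_w}\ge\theta_w/2$. For the Hamiltonian part, Eq.~\eqref{eq:theta} and $a\kappa\le1$ give
\[
Y^{-1/2}\,i[H,Y]\,Y^{-1/2}
=\sum_{(w,w')}2iJ_{ww'}\sinh\!\Big[\frac{\alpha(\theta_{w'}-\theta_w)}2\Big]b_w^\dagger b_{w'}
\le3zJa\kappa\,\mathcal M\le\frac\Gamma2\mathcal M .
\]
With $\alpha=\Gamma t/2$, we conclude that $(\partial_t+\mathcal L')Y\le0$ for $t\le t_1$. To integrate this inequality, first discard records in which $N$ exceeds a cutoff. This only removes a positive term from $\mathcal L'Y$, and the cutoff is then lifted by monotone convergence. Since $Y=1$ at $t=0$, we get
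\begin{equation}
\Tr\big[\rho'(t_1)e^{a\cN}\big]\le e^{a\Theta}.
\label{eq:expmoment}
\end{equation}

\emph{A burst of gain events.} Let $\cJ O=2\Gamma b_xOb_x^\dagger$, and let $\cS_t$ be the evolution generated by $\Ls-\cJ$. For $O\ge0$ it satisfies $0\le\cS_tO\le\cE_tO$. Records with exactly $k$ jumps at $x$ during a time $\tau\le1$ contribute to $\cE_\tau$ the positive map
\begin{equation}
\mathcal K=\int\cS_{\tau_0}\cJ\cS_{\tau_1}\cdots\cJ\cS_{\tau_k}.
\end{equation}
The integral runs over the simplex $\tau_j\ge0$, $\sum_j\tau_j=\tau$, of volume $\tau^k/k!$. By Eqs.~\eqref{eq:W} and \eqref{eq:X},
\begin{equation}
2\cE_\tau\hat W\ge2\mathcal K\hat W\ge\mathcal KX .
\label{eq:select}
\end{equation}

The operator
\[
\cJ^jX=(2\Gamma)^j\,j!\binom{n_x+j}{j}(X+j)
\]
is a polynomial of degree $j+1$ in $m_x$ and $\cN$. For any polynomial $P$ of degree $q$, Lemma~\ref{lem:weights} gives $\pm(\Ls-\cJ)P\le C\cN^{q+1}$. Hence, for $t\le1$,
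\[
\pm(\cS_tP-P)\le Ct\,\cN^{q+1},\qquad
\cS_t\cN^q\le C\cN^q,\qquad
\cJ\cN^q\le C\cN^{q+1}.
\]
Replace the factors $\cS_{\tau_j}$ in $\mathcal KX$ by the identity, one at a time and starting from the right. Each replacement changes the integrand by an operator between $\pm C_k\tau\cN^{k+2}$. Adjusting $C_k$, we find
\begin{equation}
\mathcal KX\ge(2\Gamma\tau)^k\Big[\binom{n_x+k}k(X+k)-C_k\tau\,\cN^{k+2}\Big].
\label{eq:burst}
\end{equation}

On every configuration,
\begin{equation}
\binom{n_x+k}k(X+k)\ge\frac k2-e^{a\cN}.
\label{eq:pointwise}
\end{equation}
To see this, note that $X+k\ge k-K\cN$. If $K\cN\le k/2$, the left side is at least $k/2$. Otherwise $k<2K\cN$, and the binomial coefficient is at most $2^{n_x+k}\le e^{(2K+1)\cN}$. The left side is then at least
\[
-K\cN e^{(2K+1)\cN}\ge\frac k2-2K\cN e^{(2K+1)\cN}\ge\frac k2-e^{a\cN}.
\]

Combining Eqs.~\eqref{eq:trace}, \eqref{eq:expmoment}, and \eqref{eq:select}--\eqref{eq:pointwise} gives
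\[
2\Tr\big[\rho'(t_1)\cE_\tau\hat W\big]\ge(2\Gamma\tau)^k\big(kc_1/2-e^{a\Theta}-C_k'\tau\big).
\]
Choose $k$ so that $kc_1/2\ge e^{a\Theta}+3$, and then $\tau\le1$ so that $C_k'\tau\le1$. Both choices can be made independently of the lattice and of the initial state. Using Eq.~\eqref{eq:eigen} and $\rho(t_1)\ge\rho'(t_1)$, we arrive at
\begin{equation}
W_x=e^{-2\Gamma(t_1+\tau)}\Tr\big[\rho(t_1)\cE_\tau\hat W\big]\ge e^{-2\Gamma(t_1+\tau)}(2\Gamma\tau)^k>0 .
\end{equation}

This is the required bound $W_x\ge c$. By Eq.~\eqref{eq:thmA}, $n_A\ge ce^{2\Gamma t}/2$ after a time independent of the volume. Since $1-\Delta\le2n_B/n_A$ and $2\Gamma-\lambda=4\Gamma/(z+1)$, Eq.~\eqref{eq:thmD} follows. Earlier times are covered by enlarging $C$. The proof of Theorem~\ref{thm:main} is complete.

\subsection{Periodic driving}

Following Ref.~\cite{Moca}, let $\Gamma(t)=\Gamma\cos\Omega t$. When $\Gamma(t)<0$, the two sublattices exchange their jump operators and the rate is $|\Gamma(t)|$. At $U=0$, a dimer with coupling $\omega_j$ is parametrically unstable near $\Omega=2\omega_j$ even for weak modulation~\cite{Harter}. Interactions remove all such exponential instabilities.

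\begin{theorem}\label{thm:drive}
Let $U\ne0$ and $\Gamma,\Omega,\epsilon>0$. The driven model satisfies $\av{n_x(t)}\le Ce^{\epsilon t}$ for all sites and times. The constant depends only on $J,U,\Gamma,\Omega,\nu,z,D,d,\epsilon$.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{lem:dress} does not use which sites carry gain. It therefore applies to the generator $\Ls_t$, with $\Gamma(t)$ in place of $\Gamma$ and with constants uniform in $t$.

Let $h(t)=(2\Gamma/\Omega)\sin\Omega t$. For each site $y$, take $\Phi_y$ from Lemma~\ref{lem:cluster} with $\eta=2+4\Gamma/\Omega$, and define
\begin{equation}
F_y(t)=\exp\big[\tfrac32\Phi_y\big(\{u_x-s_xh(t)\}\big)\big].
\end{equation}
As $h$ is bounded, $F_y\asymp m_y^{3/2}$ and Eq.~\eqref{eq:adm} hold uniformly in $t$. On a resonant bond the shifted variables differ by at most $\eta$, so Eq.~\eqref{eq:res} also remains valid. Moreover,
\[
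\partial_tF_y=-2\Gamma(t)\sum_xs_xm_x\partial_xF_y,
\]
which cancels the drift term in Eq.~\eqref{eq:dress}. By property (i), $|\partial_x\partial_tF_y|\le C\sqrt{m_x}$. Equation~\eqref{eq:G} then gives $\pm\partial_tG_y\le C\cR_y$, where $G_y$ and $\cR_y$ are the operators that Lemma~\ref{lem:dress} assigns to $F_y$. For small enough $\xi$ we obtain
\begin{equation}
(\partial_t+\Ls_t)(F_y+G_y)\le\tfrac\epsilon2F_y+C\cR_y .
\end{equation}

Fix a center $o$, take $\kappa=1$, and put $\mathcal F=\sum_y\theta_y(F_y+G_y)$ and $\mathcal Q=\sum_y\theta_ym_y^{3/2}$. For every $\delta>0$,
\[
\sum_y\theta_y\cR_y\le C\sum_w\theta_w\sqrt{m_w}\le\delta\mathcal Q+C_\delta .
\]
It follows that $c\mathcal Q-C\le\mathcal F\le C\mathcal Q$ and $(\partial_t+\Ls_t)\mathcal F\le\epsilon\mathcal F+C$. Integration gives $\cE_tm_o^{3/2}\le Ce^{\epsilon t}\mathcal Q$, where $\cE_t$ is now the driven evolution from time $0$ to $t$. Finally, Eq.~\eqref{eq:jensen} yields
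\[
\cE_tm_o\le Ce^{2\epsilon t/3}\mathcal Q^{2/3}\le Ce^{2\epsilon t/3}\sum_y\theta_y^{2/3}m_y .
\]
The mean of the last sum is bounded independently of the volume.
\end{proof}

The driven interacting model thus has no transition to exponential growth, however slow or strong the modulation is.

\section{Conclusions}\label{sec:concl}

We have determined the long-time phase diagram of the interacting Bose-Hubbard model with alternating gain and loss. It consists of a single phase. For every $U\neq0$ and $\Gamma>0$, the density grows as $e^{2\Gamma t}$ and the order parameter tends to one exponentially fast, uniformly in the volume. The symmetric phase of the free dimer and of the free dimerized chain is destroyed by an arbitrarily weak interaction. In the uniform chain, the algebraic approach to $\Delta=1$ in Eq.~\eqref{eq:freechain} becomes exponential. Under a modulation with zero mean, the same suppression of nonresonant hopping prevents exponential growth altogether.

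Our constants are not optimized, and they do not determine the lifetime of the symmetric transient at small $U$. We have also not shown that the exponent $\lambda$ is sharp, nor found the subexponential growth law of the driven model. Finally, the results concern linear gain and loss at fixed $U$. Saturation or nonlinear damping changes the dynamics at large occupation and can support steady states~\cite{Kepesidis,Tuquero}.

\begin{thebibliography}{99}
\bibitem{Bender} C. M. Bender and S. Boettcher, Phys. Rev. Lett. \textbf{80}, 5243 (1998).
\bibitem{Konotop} V. V. Konotop, J. Yang, and D. A. Zezyulin, Rev. Mod. Phys. \textbf{88}, 035002 (2016).
\bibitem{Huber} J. Huber, P. Kirton, S. Rotter, and P. Rabl, SciPost Phys. \textbf{9}, 052 (2020).
\bibitem{Nakanishi} Y. Nakanishi and T. Sasamoto, Lindbladian PT phase transitions, arXiv:2512.24981.
\bibitem{Moca} C. P. Moca, D. Sticlet, B. D\'ora, and G. Zar\'and, $\PT$-symmetry phase transition in a Bose-Hubbard model with localized gain and loss, arXiv:2211.08707.
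\bibitem{KPT} P. G. Kevrekidis, D. E. Pelinovsky, and D. Y. Tyugin, Nonlinear dynamics in PT-symmetric lattices, arXiv:1307.2973.
\bibitem{Barashenkov} I. V. Barashenkov, G. S. Jackson, and S. Flach, Blow-up regimes in the $\PT$- and the $\mathcal{AC}$-dimer, arXiv:1311.4124.
\bibitem{Dast} D. Dast, D. Haag, H. Cartarius, and G. Wunner, arXiv:1409.6189; D. Dast, D. Haag, H. Cartarius, J. Main, and G. Wunner, arXiv:1608.08811.
\bibitem{Tuquero} R. J. L. Tuquero, K. Seibold, and O. Zilberberg, To $\PT$ or not to $\PT$: Noise-induced escape and nonlinear-damping stabilization in a parity-time dimer, arXiv:2608.14468.
\bibitem{Hairer} M. Hairer and J. C. Mattingly, Slow energy dissipation in anharmonic oscillator chains, arXiv:0712.3884.
\bibitem{Cuneo} N. Cuneo and J.-P. Eckmann, Non-equilibrium steady states for chains of four rotors, arXiv:1504.04964.
\bibitem{Bols} A. Bols and W. De Roeck, Asymptotic localization in the Bose-Hubbard model, arXiv:1612.04731.
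\bibitem{Rico} P. Costa Rico, P. Gondolf, and T. M\"obus, Instantaneous Sobolev regularization for dissipative bosonic dynamics, arXiv:2512.04066.
\bibitem{Lemm} M. Lemm and T. M\"obus, Dissipation-enabled operator-norm locality bounds for Bose-Hubbard Hamiltonians, arXiv:2610.01669.
\bibitem{Davies} E. B. Davies, Rep. Math. Phys. \textbf{11}, 169 (1977).
\bibitem{Choi} M.-D. Choi, Illinois J. Math. \textbf{18}, 565 (1974).
\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis} (Springer, New York, 1997), Chap.~V.
\bibitem{PKF} D. E. Pelinovsky, P. G. Kevrekidis, and D. J. Frantzeskakis, PT-symmetric lattices with spatially extended gain/loss are generically unstable, arXiv:1211.5815.
\bibitem{Graefe} E.-M. Graefe, J. Phys. A \textbf{45}, 444015 (2012).
\bibitem{Harter} A. K. Harter and Y. N. Joglekar, Connecting active and passive $\PT$-symmetric Floquet modulation models, arXiv:2008.01811.
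\bibitem{Kepesidis} K. V. Kepesidis, T. J. Milburn, J. Huber, K. G. Makris, S. Rotter, and P. Rabl, New J. Phys. \textbf{18}, 095003 (2016).
\end{thebibliography}

\end{document}
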